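# A sharp volume test for water transport on infinite graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Give the vertices of an infinite graph independent uniform water levels, and let $\kappa$ be the supremum of the levels that pairwise averaging can produce at a given vertex. Häggström and Hirscher proved that $\kappa=1$ almost surely on every quasi-transitive graph except $\mathbb Z$. We prove that $\kappa=1$ almost surely on every graph with $\sum_r|B(o,r)|/r^3=\infty$, and that this volume test is exactly sharp. We also replace quasi-transitivity by a density condition on the vertices of degree at least three. It follows that $\mathbb Z$ is the only exception among all unimodular random graphs.

## 1. Introduction

Let $G$ be an infinite, connected, locally finite simple graph, with i.i.d. levels $\eta(v)$ uniform on $[0,1]$. A *move* replaces the levels $a,b$ at the ends of an edge by $a+\mu(b-a)$ and $b+\mu(a-b)$, for some $\mu\in(0,\frac12]$. Let $\kappa_G(v)$ be the supremum of the levels achievable at $v$ by finitely many moves. Since $\kappa_G(v)\ge\eta(v)$, it can be almost surely constant only if the constant is $1$.

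Call $G$ *degenerate* if $\kappa_G(v)=1$ a.s. for every $v$. Call $G$ *path-like* if, for every $v$, we have $\kappa_G(v)<1$ a.s. and the law of $\kappa_G(v)$ has support $[\frac12,1]$.

### Previous results

Häggström and Hirscher [HH], building on [H], proved the following.

* Every quasi-transitive graph other than $\mathbb Z$ is degenerate. On $\mathbb Z$, one has $\frac12<\kappa<1$ a.s., and the support of $\kappa$ contains $\frac12$ and $1$.
* A graph is degenerate if it contains a *neighbor-rich half-line*. This is a half-line $v_1,v_2,\dots$ together with distinct outside neighbors of vertices $v_{f(1)},v_{f(2)},\dots$, where $f$ is injective and $\sum 1/f(n)=\infty$.

Gollin et al. [G+] proved that, from one unit of water at $o$, at most $1-\prod_{v\in S}\frac{d(o,v)}{d(o,v)+1}$ can be brought to a finite set $S$. With i.i.d. levels on an infinite graph, this gives no upper bound on $\kappa$ below $1$. The later papers [V, TY, CTT] concern finite graphs. To my knowledge, the results of [HH] remain the best known on degeneracy, and the only infinite graphs known to be nondegenerate are paths.

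### New results

Write $B(o,r)$ for the ball of radius $r$ about $o$.

**Theorem 1 (sharp volume test).**

(a) If $\sum_{r\ge1}|B(o,r)|/r^3=\infty$, or equivalently $\sum_{v\ne o}d(o,v)^{-2}=\infty$, then $G$ is degenerate.

(b) Let $F$ be positive and nondecreasing, with $\sum_{r\ge1}F(r)/r^3<\infty$. Then there is a path-like tree of maximum degree $3$ with $|B(o,r)|\ge F(r)$ for all large $r$.

Part (b) comes from an exact phase transition. Let $\mathcal T(\ell)$ be the rooted binary tree in which each of the $2^j$ edges of generation $j\ge1$ is replaced by a path of length $\ell_j$.

**Theorem 2.** Let $(\ell_j)$ be nondecreasing, with $\sup_j\ell_{j+1}/\ell_j<\infty$.

(a) If $\sum_j2^j/\ell_j<\infty$, then $\mathcal T(\ell)$ and all its infinite connected subgraphs are path-like.

(b) If $\sum_j2^j/\ell_j=\infty$ and $\liminf_j\ell_{j+1}/\ell_j>1$, then $\mathcal T(\ell)$ is degenerate.

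For example, take $\ell_j=\lceil2^jj^\alpha\rceil$ with $\alpha\ge0$. The tree has volume growth $r^2/(\log r)^\alpha$, and it is degenerate if and only if $\alpha\le1$. None of these trees contains a neighbor-rich half-line.

The last theorem needs no growth assumption. Let $\mathrm{Br}$ be the set of vertices of degree at least $3$, and put
$$\beta(G)=\limsup_{n\to\infty}\ \max\{|S\cap \mathrm{Br}|/n:\ S\text{ connected},\ o\in S,\ |S|=n\}.$$
This does not depend on $o$.

**Theorem 3.**

(a) If $\beta(G)>0$, then $G$ is degenerate.

(b) Almost surely, an infinite, connected, locally finite unimodular random graph is either isomorphic to $\mathbb Z$ or degenerate.

In a quasi-transitive graph other than $\mathbb Z$, the distance to $\mathrm{Br}$ is bounded, so $\beta>0$. Thus Theorem 3(a) contains the degeneracy part of the main theorem of [HH]. Since $\mathbb Z\subset\mathcal T(\ell)$, Theorem 2(a) recovers nondegeneracy on $\mathbb Z$ and gives the full support. Theorem 3(b) covers, for instance, the infinite clusters of any invariant percolation on a Cayley graph. I do not obtain a characterization of all degenerate graphs.

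## 2. The dual problem

A *profile* is a mass distribution $\xi$ obtained by finitely many moves from a unit mass at the target $v$. By [HH, Lemma 2.1],
$$\kappa_G(v)=\sup_\xi\sum_u\xi(u)\eta(u).\tag{1}$$
By [HH, Lemma 2.2], averaging over a finite connected set is a limit of sequences of moves. We may therefore use such averagings when bounding (1) from below.

## 3. Proof of Theorem 1(a)

The aim is to deposit mass on a prescribed set while leaving nearby vertices almost empty. This requires filling and emptying long paths many times. We do so with little loss by storing water at many intermediate levels, an idea borrowed from Stirling's heat regenerator.

A *root path* in a rooted forest is a path starting at a root.

**Sliding windows.** Let $F$ be a finite rooted forest with $|F|\ge r$ whose root paths have at most $r$ vertices. Let $a_1,a_2,\dots$ and $b_1,b_2,\dots$ be the preorder and postorder of a depth-first search. Put
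$$X_i=\{a_1,\dots,a_{i+r}\}\setminus\{b_1,\dots,b_i\},\qquad 0\le i\le|F|-r.$$
When $b_i$ is finished, at most $i+r-1$ vertices have been discovered. Hence $|X_i|=r$, and $X_i$ arises from $X_{i-1}$ by removing $b_i$ and adding $a_{i+r}$. Each $X_i$ is closed under taking ancestors. Each $\{b_1,\dots,b_i\}$ is closed under taking descendants.

**Lemma 4.** Let $0<\gamma<\frac12$ and $c=\gamma/5000$. Let $S$ be a tree with root $o$ and $n$ vertices, whose root paths have at most $r$ vertices. Let $K$ be an integer with
$$r\le K\le c\min(n,n^2/r^2).$$
Then there are $\lfloor n/(4K)\rfloor$ disjoint descendant-closed sets $W\subset S$ of size $K$, each with the following property.

Suppose a unit mass is supported on a connected set $S_0\ni o$ in $S$ with $|S_0|\le cn$, and let $W^+\subset W$ be arbitrary. Then averagings inside $S$ can produce mass at least $1/(2n)$ at each vertex of $W^+$, and at most $6\gamma/n$ at each vertex of $W\setminus W^+$.

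**Proof.** *Decomposition.* Suppose $B$ is an interval in the preorder of a tree, and $P$ is an ancestor-closed set containing the first and last vertices of $B$. Then $B\setminus P$ is a union of components of the complement of $P$.

Take $\lfloor n/(4K)\rfloor$ disjoint preorder intervals of length $4K$, and fix one of them, $B$. Let $P_0$ be the union of the root paths to its first and last vertices, and let $Y=B\setminus P_0$. Then $|Y|\ge K+r$. Let $W$ consist of the first $K$ vertices of $Y$ in postorder. Let $Y_0,\dots,Y_K$ be the first $K+1$ windows of $Y$.

Cut the preorder of the tree $S\setminus Y$ into four nearly equal intervals. Add to $P_0$ the root paths to their first and last vertices, obtaining a set $P$ with $|P|\le10r$. Removing $P$ from the four intervals leaves sets $H,F_1,F_2,C$, each of size at least $n/5$. Each of $H,F_1,F_2,C,Y$ is a union of components of $S\setminus P$.

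*Preparation.* Average over $S_0\cup P\cup H\cup F_1$. The resulting value $h$ lies in $[1/n,3/n]$. Then average over $P\cup F_2\cup C\cup Y$. The resulting value satisfies
$$h'\le \frac{|S_0|+|P|}{2n/5}\,h\le\gamma h.$$
Rescale values affinely so that $h$ becomes $1$ and $h'$ becomes $0$. From now on all values lie in $[0,1]$.

*The carrier.* Let $X_0,\dots,X_m$ be the windows of the forest $F_1\cup F_2$, with $F_1$ searched first. The *carrier* is the connected set $P\cup X_i\cup Y_k$, where initially $i=k=0$. Its size $s\le12r$ does not depend on $i$ or $k$.

For $1\le i\le m$, let $z_i$ denote the value at $a_{i+r}$ while the index of the $X$-window is less than $i$, and the value at $b_i$ otherwise. Suppose the carrier has constant value $z$. If we slide from $X_{i-1}$ to $X_i$, or back, and then average the carrier, the effect is
$$(z,z_i)\longmapsto\Big(z+\frac{z_i-z}{s},\ z\Big).\tag{2}$$
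Initially $z_1,\dots,z_m$ consists of at least $n/6$ ones followed by at least $n/6$ zeros. Put $\delta=6/n$.

For $k=1,\dots,K$, perform the following cycle.

1. Average the carrier together with $H$. If the $k$th vertex of $W$ is in $W^+$, slide from $Y_{k-1}$ to $Y_k$ and average with $H$ again.
2. Slide from $X_0$ to $X_m$, averaging the carrier after each step.
3. Average the carrier together with $C$. If the $k$th vertex of $W$ is not in $W^+$, slide from $Y_{k-1}$ to $Y_k$ and average with $C$ again.
4. Slide back to $X_0$, averaging the carrier after each step.

The $k$th vertex of $W$ leaves the carrier during cycle $k$ and is never touched again.

*Loss per cycle.* Suppose that, at the end of step 1, the carrier and $H$ have value at least $u$, where $u\le1$, and
$$z_i\ge u-(i-1+s)\delta\quad\text{for all }i.\tag{3}$$
By (2) and induction, the carrier reaches $X_i$ in step 2 with value at least $u-i\delta$. So after step 2,
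$$z_i\ge u-(i-1)\delta\quad\text{for all }i.\tag{4}$$

After step 3, the carrier has value at least $0\ge u-(m-1+s)\delta$. By (2), (4) and downward induction, its value at $X_i$ in step 4 is at least $u-(i-1+s)\delta$. Thus step 4 restores (3), and it ends with carrier value at least $u-s\delta$.

In the next step 1, the first average is therefore at least $u-s^2\delta/|H|$. Replacing one vertex costs at most a further $1/|H|$. So the hypothesis holds again, with $u$ reduced by $(s^2\delta+1)/|H|$.

Initially (4) holds with $u=1$, so the hypothesis holds in the first cycle with $u=1-(s+1)/|H|$. Hence all averages in step 1 are at least
$$1-\frac{s+K(s^2\delta+1)}{n/5}\ge1-60c-4325c\ge1-\gamma.$$

Now replace every value $x$ by $1-x$, interchange $H$ and $C$, and reverse the order of the $z_i$. The initial state satisfies the mirrored form of (4) with $u=1$, and step 2 plays the role of step 4. The same argument shows that all averages in step 3 are at most $\gamma$.

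In the original scale, vertices of $W^+$ receive at least $(1-\gamma)h\ge1/(2n)$. The other vertices of $W$ receive at most $h'+\gamma h\le6\gamma/n$. ∎

**Proof of Theorem 1(a).** The hypothesis does not depend on $o$, so let $o$ be the target. Pass to a breadth-first spanning tree, and list its vertices $v_1=o,v_2,\dots$ by nondecreasing depth. Put
$$\omega(v_i)=\min\{1/i,\ (1+d(o,v_i))^{-2}\}.$$
Cauchy's condensation test gives $\sum_v\omega(v)=\infty$.

Fix $\varepsilon\in(0,\frac1{25})$. Use Lemma 4 with $\gamma=\varepsilon^2$, choose an integer $\Lambda\ge1/c$, and put $n_k=\Lambda^k$. We choose $k_0$ large, and then $N$ much larger.

*Choosing the deposit sets.* This part is deterministic. Start with $T_{k_0}=\{v_1,\dots,v_N\}$. Given a rooted subtree $T_k$, let $S_k$ be its first $n_k$ vertices, and let $Z_k=\omega(T_k\setminus S_k)$. If $|T_k|<n_k$, put $S_k=T_k$ and $Z_k=0$, and stop. Otherwise let
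$$r_k=1+\max_{v\in S_k}d(o,v),\qquad q_k=\min(1,n_k/r_k^2).$$

If $q_k<n_k^{-1/4}$, call stage $k$ *idle* and put $W_k=\varnothing$.

Otherwise let $K_k=\lfloor cq_kn_k\rfloor$. For large $k_0$ we have $r_k\le n_k^{5/8}\le K_k$, so Lemma 4 applies to $S_k$. It supplies at least $2/q_k$ candidate sets, whose sets of descendants are disjoint. Choose a candidate $W_k$ whose descendants in $T_k\setminus S_k$ have weight at most $q_kZ_k/2$.

In either case, obtain $T_{k+1}$ by deleting $W_k$ and its descendants from $T_k$.

Each vertex of $S_{k+1}\setminus S_k$ has weight at most $q_k/n_k$. Therefore $Z_{k+1}\ge(1-q_k/2)Z_k-\Lambda q_k$, and so
$$Z_{k+1}+2\Lambda\ge(1-q_k/2)(Z_k+2\Lambda)\ge e^{-q_k}(Z_k+2\Lambda).$$
The last $Z_k$ is zero, whereas $Z_{k_0}\to\infty$ as $N\to\infty$. Hence $\sum_kq_k\to\infty$. The idle stages contribute a bounded amount to this sum.

*Depositing the mass.* Call $v$ *good* if $\eta(v)\ge1-\varepsilon$. By Chebyshev's inequality, every non-idle $W_k$ contains at least $\varepsilon K_k/2$ good vertices, except with probability at most $\sum_k4/(\varepsilon K_k)$. This is less than $\varepsilon$ for large $k_0$, uniformly in $N$.

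At each non-idle stage, apply Lemma 4 to the mass not yet frozen, with $W^+$ the good part of $W_k$. Then freeze the mass on $W_k$. This is allowed because the unfrozen mass lies on the subtree $S_{k-1}\setminus W_{k-1}\subset S_k$, of size at most $cn_k$. At the first stage it lies on $\{o\}$.

A fraction at least $\varepsilon K_k/(4n_k)\ge\varepsilon cq_k/8$ of the unfrozen mass is frozen on good vertices. At most $24\varepsilon$ times as much is frozen on other vertices. For large $N$, the final unfrozen mass is at most $\varepsilon$.

By (1), $\kappa_G(o)\ge(1-\varepsilon)(1-25\varepsilon)$ with probability at least $1-\varepsilon$. Let $\varepsilon\to0$. ∎

Theorem 2(b) follows, because the $2^j\ell_j$ vertices of generation $j$ then lie within distance $O(\ell_j)$ of the root.

## 4. Two estimates for arbitrary move sequences

Execute the moves producing a profile in continuous time $t\in[0,t_*]$. At time $t$, mass flows at unit rate from a *source* $x_t$ to a neighbor $y_t$ of smaller value. Write $\xi_t$ for the current distribution, and let $I_t$ be the interval $(\xi_t(y_t),\xi_t(x_t))$. For subsets of $\mathbb R$, $|\cdot|$ denotes Lebesgue measure.

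More generally, a *downhill process* is a continuous, piecewise linear family $(\zeta_t)$ of nonnegative functions supported in a fixed finite set, with the following property. On each of finitely many time intervals, either no value decreases, or the only change is a unit-rate transfer from a source to a vertex of smaller value. The *rank* of a source $x$ is the number of vertices $v$ with $\zeta_t(v)\ge\zeta_t(x)$.

**Lemma 5.** Let a downhill process have final total mass $M$.

(i) $\Phi(t,\theta)=\sum_v\min(\zeta_t(v),\theta)$ is nondecreasing in $t$ and in $\theta\geq0$, and is at most $M$.

(ii) The total time spent transferring from a value above $\theta$ to a value below $\theta$ is at most $M$.

(iii) The total time spent transferring from sources of rank at most $m$ is at most $mM$.

**Proof.** Part (i) holds because $\min(\cdot,\theta)$ is concave and nondecreasing. At the times in (ii), $\Phi(t,\theta)$ grows at unit rate.

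For (iii), consider the sum of all but the $k$ largest values. It is nondecreasing and at most $M$. It grows at unit rate at almost every time when the source has rank $k$. Sum over $k\le m$. ∎

Sorted partial sums are a familiar tool in consensus dynamics; see [HT]. The next proof uses a truncated version of the product functional of [G+], applied to the profile folded around a level.

**Lemma 6.** Fix a vertex $u$ and an integer $R\ge2$. Put
$$p(v)=p_u(v)=\Big(\frac1{1+d(u,v)}-\frac{1+d(u,v)}{R^2}\Big)_+,\qquad K=\sum_vp(v).$$
Let $0<\delta\le h$ and $J_h=[h/2,4h]$. Suppose $\xi_t(u)$ makes $n$ upcrossings of $[h,h+\delta]$ during a time interval $\Theta$. Then
$$n\delta\le\frac{16}{R^2}\big|\{t\in\Theta:d(u,x_t)\le R,\ \xi_t(x_t)\in J_h\}\big|+\frac{24K}{\delta}\int_\Theta\big(p(x_t)+p(y_t)\big)\,|I_t\cap J_h|\,dt.$$

**Proof.** For neighbors $x,y$ we have
$$p(y)-p(x)-p(x)p(y)\le4/R^2.\tag{5}$$
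Indeed, only the case $1+d(u,y)=k<R$ and $1+d(u,x)=k+1$ needs checking. There the left side is at most $\big(1+\frac{k+1}k+\frac k{k+1}\big)/R^2$.

Let $A$ be a random set containing each $v$ independently with probability $p(v)$. For $f\ge0$, put $\mathcal E(f)=\mathbb E\max_Af$, with $\max\varnothing=0$.

Suppose $f$ undergoes a unit-rate transfer from $x$ to a neighbor $y$, with $f(x)>f(y)$. Let $Z$ be the maximum of $f$ on $A\setminus\{x,y\}$. At almost every time, (5) gives
$$\begin{aligned}\frac{d}{dt}\mathcal E(f)&=-p(x)\,\mathbb P(Z<f(x))+(1-p(x))p(y)\,\mathbb P(Z<f(y))\\&\le4R^{-2}\,\mathbf 1\{p(y)>0\}.\end{aligned}\tag{6}$$

Since $K\ge p(u)\ge\frac34$, the number $\lambda=\delta/(4K)$ is at most $\delta/3$. For $\theta\in[h,h+\delta]$, define
$$f^\theta_t(v)=(\lambda-|\xi_t(v)-\theta|)_+,\qquad E_\theta(t)=\mathcal E(f_t^\theta).$$
At every time, $\int E_\theta(t)\,d\theta\le K\lambda^2=\delta\lambda/4$. During an upcrossing, $\xi_t(u)$ passes through each $\theta$, and at that moment $E_\theta\ge3\lambda/4$. Comparing with the start of each upcrossing gives
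$$\frac{n\delta\lambda}2\le\int_\Theta\int_h^{h+\delta}(E_\theta'(t))_+\,d\theta\,dt.\tag{7}$$

Fix $t$, and distinguish two kinds of $\theta$.

First suppose that $I_t$ contains none of $\theta-\lambda,\theta,\theta+\lambda$. Then $f^\theta_t$ is either stationary or undergoes a unit-rate transfer along $x_ty_t$, from its larger value to its smaller value. A transfer requires $|\xi_t(x_t)-\theta|\le\lambda$. By (6), these $\theta$ contribute at most $8\lambda/R^2$ to the inner integral. They contribute nothing unless $d(u,x_t)\le R$ and $\xi_t(x_t)\in J_h$.

The remaining $\theta$ have measure at most $3|I_t\cap J_h|$. For them we use $E_\theta'\le p(x_t)+p(y_t)$.

Insert these bounds into (7) and divide by $\lambda/2$. ∎

## 5. Proofs of Theorems 2(a) and 1(b)

A *leg* of generation $j$ is the set of $\ell_j$ vertices of a subdivided edge, excluding its upper endpoint. Put
$$N_j=2^j\ell_j,\qquad q_j=2^j/\ell_j=N_j/\ell_j^2.$$
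Under the hypotheses of Theorem 2(a), we have $\log\ell_j=O(j)$, and $\ell_j\ge2^j$ for large $j$.

Fix a target and $\varepsilon\in(0,\frac12)$, and put $\bar\eta=\eta-\frac12-\varepsilon$. Let $O$ be the union of the legs of generation at least $j_0$.

**Proposition 7.** For all large $j_0$ there is an event $\Omega$, depending only on $\eta|_O$, on which every profile satisfies
$$\sum_{v\in O}\xi(v)\bar\eta(v)\le2\varepsilon.$$
Moreover, $\mathbb P(\Omega)\to1$ as $j_0\to\infty$.

**Proof.** Take $j_0$ so large that the target lies before generation $j_0-1$. Constants in $\lesssim$ depend only on $\varepsilon$ and $(\ell_j)$. Put $q^*=\sum_{j\ge j_0}q_j$.

**Step 1: the random input.** A *run* of a subset of a path is one of its maximal subpaths. Let $\Omega$ be the event that
$$\sum_{v\in A}\bar\eta(v)\le\varepsilon^{-1}n\log(3\ell_j/n)\tag{8}$$
whenever $A$ is a subset with $n\ge1$ runs of a leg of generation $j\ge j_0$.

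By Hoeffding's lemma, $\mathbb E\exp(8\varepsilon\bar\eta(v))\le1$. A leg has $\binom{\ell_j+1}{2n}\le(3\ell_j/n)^{2n}$ subsets with $n$ runs. Thus (8) fails on a given leg with probability at most $\sum_{n\le\ell_j}(3\ell_j/n)^{-6n}\le\ell_j^{-5}$. Summing over legs gives $\mathbb P(\Omega)\to1$.

The rest of the proof is deterministic. Assume $\Omega$, and fix a profile $\xi=\xi_{t_*}$.

**Step 2: level sets.** The *levels* are the numbers $h=(1+\varepsilon)^{-i}$, $i\ge1$. For each level, label the vertices *wet* or *dry*. Initially only the target is wet. A dry vertex turns wet when its value reaches $(1+\varepsilon)h$. A wet vertex turns dry when its value falls to $h$.

Since mass flows downhill, labels change one at a time, and **a vertex can only adopt the label of one of its neighbors**.

Let $A_h$ be the final wet set. Then $\{\xi\ge(1+\varepsilon)h\}\subset A_h\subset\{\xi>h\}$. Summing a geometric series gives $|\xi-\varepsilon\sum_hh\mathbf 1_{A_h}|\le\varepsilon\xi$. It therefore suffices to show that, for large $j_0$,
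$$\Sigma:=\sum_{\text{legs }e\subset O}\ \sum_hh\sum_{v\in A_h\cap e}\bar\eta(v)\le1.\tag{9}$$

**Step 3: counting runs.** Let $e$ be a leg of generation $j$. Let $\hat e$ be the union of $e$ with its parent, its sibling and its two children. Define
$$\tau(e,h)=\{t:x_t\in\hat e,\ \xi_t(x_t)\in J_h\},\qquad D(e,h)=\frac1h\int\mathbf 1\{x_t\in\hat e\}\,|I_t\cap J_h|\,dt.$$
Within one generation, the sets $\hat e$ have bounded overlap. A source of value at least $h/2$ has rank at most $2/h$. So Lemma 5(ii) and (iii) give, summing over one generation,
$$\sum_eD(e,h)\lesssim1,\qquad\sum_e|\tau(e,h)|\lesssim1/h.\tag{10}$$

Apply Lemma 6 to $u\in e$, with $R=\ell_{j-1}$ and $\delta=\varepsilon h$. We have $B(u,R)\subset\hat e$ and $K\lesssim j$. Also $\sum_{u\in e}p_u(v)\lesssim j$ for every $v$.

Among any $L$ vertices of $e$, choose $u$ minimizing the integral in Lemma 6 taken over all of $[0,t_*]$. This minimum is at most the average. Hence, for every time interval $\Theta$,
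$$h\cdot\#\{\text{upcrossings of }[h,(1+\varepsilon)h]\text{ at }u\text{ in }\Theta\}\lesssim\frac{|\tau(e,h)\cap\Theta|}{\ell_j^2}+\frac{j^2}LD(e,h).\tag{11}$$

For a pair $\alpha=(e,h)$, choose such a vertex among the first $j^6$ vertices of $e$, and another among the last $j^6$. Call the path between them, endpoints included, the *core*. Let $n_\alpha$ be the final number of wet runs in the core.

By the neighbor rule of Step 2, a wet run in the core never splits, and a new run can be born only at an endpoint. Trace each final run back to a birth, choosing either predecessor at a merger. This gives $n_\alpha$ distinct births.

If $n_\alpha\ge3$, let $t_\alpha$ be the earliest of these births. Then:

* the run born at $t_\alpha$ has a nonempty continuation throughout $[t_\alpha,t_*]$;
* the two endpoints make at least $n_\alpha-2$ upcrossings in total during $[t_\alpha,t_*]$.

By (11), for $n_\alpha\ge3$,
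$$hn_\alpha\lesssim X_\alpha+j^{-4}D(\alpha),\qquad\text{where }X_\alpha=\frac{|\tau(\alpha)\cap[t_\alpha,t_*]|}{\ell_j^2}.\tag{12}$$

**Step 4: summable terms.** For generation $j$, call a level *low* if $hN_j<j^{-2}$, *high* if $hN_j>j^7$, and *middle* otherwise. There are $O(j)$ levels that are not low. We bound several contributions of generation $j$ to $\Sigma$.

*Low levels.* These contribute at most $\sum_{h\text{ low}}hN_j\lesssim j^{-2}$. From now on, consider only the other levels.

*Vertices outside cores, and cores with at most two runs.* By (8), these contribute $O(j^6h)$ for each pair with $A_h\cap e\ne\varnothing$. For the middle levels, the total is $O(j^{13}/\ell_j)$.

For the high levels, note that if $A_h\cap e\neq\varnothing$, then every vertex of the parent leg has made an upcrossing. Apply (11) to the parent legs with $L=\ell_{j-1}$, and use (10). This gives
$$h\cdot\#\{e:A_h\cap e\ne\varnothing\}\lesssim\frac1{h\ell_j^2}+\frac{j^2}{\ell_j}.$$
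So the total for the high levels is $O(q_j+j^9/\ell_j)$.

*Cores with $n_\alpha\ge3$ and $X_\alpha<j^{-4}D(\alpha)$.* By (8) and (12), each contributes $O(j^{-3}D(\alpha))$. By (10), the total is $O(j^{-2})$.

*Remaining cores at high levels.* Each contributes $O(jX_\alpha)$. By (10), the total is $O(q_j)$.

Call the pairs still unaccounted for *rich*. There are finitely many. A rich pair has a middle level and satisfies $hn_\alpha\lesssim X_\alpha$. Put
$$E_\alpha=h\ell_j,\qquad\Gamma(E,X)=\min(E,\ E^{1/4}X^{3/4}).$$
Since $x\log(3/x)\lesssim x^{3/4}\le1$ on $(0,1]$, the bound (8) now yields
$$\Sigma\lesssim\frac1{j_0}+q^*+\sum_{\alpha\text{ rich}}\Gamma(E_\alpha,X_\alpha).\tag{13}$$

**Step 5: shields.** To bound the last sum, we use the fact that a surviving wet run blocks all flow at lower levels.

Let $\sigma=(f,g)$ be a rich pair, of generation $j(\sigma)$. Let $\mathcal T_f$ consist of the leg $f$ and all its descendants. For $t\ge t_\sigma$, let $U_t$ be the set of vertices strictly below the continuation of the run born at $t_\sigma$. On $\mathcal T_f$, define
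$$\zeta^\sigma_t(v)=\begin{cases}\min(\xi_t(v),g),&v\in U_t,\\ g,&v\notin U_t.\end{cases}$$

This is a downhill process. It is continuous, because a vertex entering or leaving $U_t$ has value at least $g$ at that moment. A coordinate decreases only if $x_t\in U_t$ and $\xi_t(x_t)<g$. In that case $y_t$ is dry for the level $g$, so $y_t\in U_t$, and $\zeta^\sigma$ performs the same transfer as $\xi$.

The final mass $M_\sigma$ of this process is at most $\xi(\mathcal T_f)+g\ell_{j(\sigma)}$. Generation $j$ has $O(j)$ middle levels, each with $gN_j\le j^7$. Hence
$$\sum_{\sigma:\,j(\sigma)=j}M_\sigma\lesssim j^8.\tag{14}$$

Let $\alpha=(e,h)$ be rich, and let $t\in\tau(\alpha)\cap[t_\alpha,t_*]$. Say that a rich pair $\sigma=(f,g)$ *shields* $(\alpha,t)$ if

* $f$ is an ancestor of $e$ at least two generations above it,
* $g>4h$, and
* $t_\sigma\le t$.

We also allow a trivial shield $\varnothing$, which shields everything, with $\zeta^\varnothing=\xi$, $M_\varnothing=1$ and $j(\varnothing)=0$. If $\sigma$ shields $(\alpha,t)$, then at time $t$ the process $\zeta^\sigma$ transfers mass from $x_t$, and $\zeta_t^\sigma(x_t)=\xi_t(x_t)\ge h/2$.

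Assign to $(\alpha,t)$ a *class* $(\sigma,\rho)$ as follows. Let $\sigma$ be a shield of largest generation, with ties broken by a fixed order. Let $\rho\in2^{\mathbb Z}$ be such that the rank of $x_t$ in $\zeta^\sigma_t$ lies in $[\rho N_j,2\rho N_j)$, where $j=j(\alpha)$.

Splitting the times by class gives $X_\alpha=\sum_{\sigma,\rho}X_\alpha^{\sigma,\rho}$. We claim that, for each class,
$$\sum_\alpha X_\alpha^{\sigma,\rho}\lesssim\rho M_\sigma q^*,\tag{15}$$
$$\sum_{\alpha:\,X_\alpha^{\sigma,\rho}>0}E_\alpha\lesssim\frac{2^{-j(\sigma)}M_\sigma}\rho.\tag{16}$$

*Proof of (15).* A given time lies in $\tau(\alpha)$ for $O(1)$ pairs $\alpha$ of generation $j$. By Lemma 5(iii), that generation contributes $O(\rho N_jM_\sigma/\ell_j^2)=O(\rho M_\sigma q_j)$.

*Proof of (16).* For each pair $\alpha$ in the sum, choose a time $t(\alpha)\ge t_\alpha$ such that $(\alpha,t(\alpha))$ has class $(\sigma,\rho)$. Fix a ray from the root. The pairs in the sum that lie on this ray are determined by their coordinates $(j,h)$. We first show that they satisfy
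$$\sum hN_j\lesssim M_\sigma/\rho.\tag{17}$$

Since $N_{j+1}\ge2N_j$, we have $\sum_{j'\le j,\,h'\le h}h'N_{j'}\lesssim hN_j$. It therefore suffices to sum over the pairs that are maximal in the coordinatewise order. These can be listed with $j$ strictly increasing and $h$ strictly decreasing. Split the list into $O(1)$ subsequences $\alpha_1,\alpha_2,\dots$, each satisfying
$$j_{i+1}\ge j_i+2,\qquad h_{i+1}<h_i/4.$$

In such a subsequence, $t(\alpha_{i+1})<t(\alpha_i)$. Otherwise $\alpha_i$ would shield $(\alpha_{i+1},t(\alpha_{i+1}))$. As $j_i>j(\sigma)$, this would contradict the choice of $\sigma$.

At time $t(\alpha_i)$, at least $\rho N_{j_i}$ vertices have $\zeta^\sigma$-value at least $h_i/2$. With $\Phi$ as in Lemma 5 for $\zeta^\sigma$, it follows that
$$\tfrac14\rho N_{j_i}h_i\le\Phi(t(\alpha_i),h_i/2)-\Phi(t(\alpha_i),h_i/4).$$
By monotonicity, $\Phi(t(\alpha_{i+1}),h_{i+1}/2)\le\Phi(t(\alpha_i),h_i/4)$. So the right sides sum to at most $M_\sigma$, which proves (17).

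Now average (17) over a uniformly random ray through the leg of $\sigma$, with no restriction on the ray if $\sigma=\varnothing$. A leg of generation $j$ below $\sigma$ lies on the ray with probability $2^{j(\sigma)-j}$. Since $E_\alpha=2^{-j}hN_j$, this gives (16).

**Step 6: summation.** The function $\Gamma$ is subadditive in its second argument. Hölder's inequality gives $\sum_i\Gamma(E_i,X_i)\le\Gamma(\sum_iE_i,\sum_iX_i)$. Splitting the following sum at $\rho=\sqrt{E/X}$ gives
$$\sum_{\rho\in2^{\mathbb Z}}\Gamma(E/\rho,\rho X)\lesssim\sqrt{EX}.$$
Combining these facts with (14)–(16), we obtain
$$\sum_{\alpha\text{ rich}}\Gamma(E_\alpha,X_\alpha)\lesssim\sqrt{q^*}\sum_\sigma2^{-j(\sigma)/2}M_\sigma\lesssim\sqrt{q^*}\Big(1+\sum_jj^82^{-j/2}\Big)\lesssim\sqrt{q^*}.$$
Since $q^*\to0$ as $j_0\to\infty$, (13) implies (9) for large $j_0$, uniformly over profiles. ∎

**Proof of Theorem 2(a).** Let $G$ be an infinite connected subgraph of $\mathcal T(\ell)$. Its profiles are also profiles of $\mathcal T(\ell)$. Let $\eta_{\max}$ be the maximum of $\eta$ on the finite complement of $O$. Writing $y=\xi(O)$, Proposition 7 and (1) show that, on $\Omega$,
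$$\kappa_G(v)\le\max_{0\le y\le1}\Big[(1-y)\eta_{\max}+\min\{y,\ (\tfrac12+\varepsilon)y+2\varepsilon\}\Big].\tag{18}$$
For $\varepsilon=\frac1{10}$, the right side is less than $1$ whenever $\eta_{\max}<1$. Letting $j_0\to\infty$ gives $\kappa_G(v)<1$ a.s.

Averaging over large balls gives $\kappa_G(v)\ge\frac12$ a.s. Finally, let $s\in[\frac12,1]$. By independence, with positive probability $\Omega$ holds and all levels outside $O$ are within $\varepsilon$ of $s$. Then $\kappa_G(v)\ge\eta(v)\ge s-\varepsilon$, and (18) gives $\kappa_G(v)\le s+3\varepsilon$. As $\varepsilon$ is arbitrary, the support is $[\frac12,1]$. ∎

**Proof of Theorem 1(b).** The numbers $Q_i=F(2^i)/4^i$ are summable. For $k\ge0$, put
$$m_k=2^{14}\,2^k\sum_{i\ge0}2^{-|k-i|/2}Q_i.$$
Then
$$\sqrt2\le m_{k+1}/m_k\le2\sqrt2,\qquad\sum_k2^{-k}m_k<\infty,\qquad 2^km_k\ge2^{14}F(2^k).$$

Let $k(j)$ be the least $k$ with $m_k\ge2^j$, and put $\ell_j=2^{k(j)}$. Then $\ell_j\le\ell_{j+1}\le4\ell_j$. For large $j$ we have $m_{k(j)}<2\sqrt2\cdot2^j$, and hence $\ell_{j+2}\ge2\ell_j$. It follows that
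$$\sum_j2^j/\ell_j\le\sum_j2^{-k(j)}m_{k(j)}<\infty.$$
By Theorem 2(a), $\mathcal T(\ell)$ is path-like.

Suppose $j$ is large and $\ell_1+\dots+\ell_j\le r\le\ell_1+\dots+\ell_{j+1}$. Then $r\le32\ell_j$, so
$$F(r)\le2^{-14}\cdot32\ell_j\,m_{k(j)+5}\le2^{-9}(2\sqrt2)^6\,2^j\ell_j=2^j\ell_j\le|B(o,r)|.\qquad∎$$

## 6. Proof of Theorem 3

We need two elementary facts.

**Fact A.** *A finite connected graph with $b$ vertices of degree at least $3$ has a spanning tree with at least $b/10$ leaves.*

Bounds of this kind are classical, and we include a proof. Assume $b>0$, and take a spanning tree with the largest possible number $\lambda$ of leaves. It has fewer than $2\lambda$ vertices of tree-degree other than $2$, and fewer than $2\lambda$ maximal paths of vertices of tree-degree $2$. So at most $10\lambda$ vertices lie within tree-distance $2$ of a vertex of tree-degree other than $2$.

Suppose some other vertex $v$ has a non-tree edge $vz$. Let $v,v',v''$ be the first three vertices of the tree path to $z$. Replacing $v'v''$ by $vz$ increases the number of leaves, a contradiction. Hence $b\le10\lambda$.

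**Fact B.** *If $T\ni o$ is finite, then some infinite component $G'$ of $G-T$ has $\beta(G')\ge\beta(G)$.*

There are finitely many components, and only finitely many degrees change. If $S\ni o$ is connected, then its intersection with each component becomes connected after adding a fixed finite set. So if all infinite components had $\beta(G')<\beta'<\beta(G)$, we would have $|S\cap\mathrm{Br}|\le\beta'|S|+O(1)$ for all such finite $S$. This contradicts the definition of $\beta(G)$.

**Proof of (a).** Let $\beta=\beta(G)>0$, and let $o$ be the target. We construct a list of distinct vertices $v_1=o,v_2,\dots$ and a set $U\not\ni o$ of listed vertices such that:

* every $v_n$ with $n>1$ has an earlier neighbor outside $U$;
* the set $\{n:v_n\in U\}$ has positive upper density.

Suppose a finite list has been built. Suppose also that $G'$ is an infinite connected induced subgraph, disjoint from the list, with $\beta(G')\ge\beta$, and that $o'\in G'$ has a listed neighbor outside $U$. At the start the list is empty, and we take $(G',o')=(G,o)$.

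Take a large connected set containing $o'$ in which a fraction at least $\beta/2$ of the vertices have degree at least $3$ in $G'$. Add three neighbors of each such vertex, and call the result $T$. By Fact A, $T$ has a spanning tree with at least $\beta|T|/80$ leaves. We may assume that $|T|$ exceeds the length of the current list.

Append $T$ to the list, in order of tree-distance from $o'$. By Fact B, choose an infinite component $G''$ of $G'-T$ with $\beta(G'')\ge\beta$, and choose a vertex $z\in T$ adjacent to it. Put all leaves of the spanning tree other than $o'$ and $z$ into $U$. Continue with $G''$. This produces the required list.

Positive upper density gives $\sum_{v_n\in U}1/n=\infty$. We finish with the depositing argument of [HH]. Call $v$ good if $\eta(v)\ge1-\varepsilon$. Since $\sum1/n^2<\infty$, the sum of $1/n$ over good $v_n\in U$ also diverges almost surely.

For each good $v_n\in U$ in turn, average over the connected set $(\{v_1,\dots,v_n\}\setminus U)\cup\{v_n\}$, and freeze the mass at $v_n$. This freezes a fraction at least $1/n$ of the remaining mass. So the mass on good vertices tends to $1$, and (1) gives $\kappa_G(o)\ge1-\varepsilon$ a.s. Let $\varepsilon\to0$. ∎

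**Proof of (b).** A random rooted graph $(G,o)$ is *unimodular* if it satisfies the mass-transport principle: for every nonnegative isomorphism-invariant transport, the expected mass sent by $o$ equals the expected mass received by $o$. We use two standard facts from [AL]. The principle persists after adding i.i.d. vertex labels. A property that holds a.s. at the root holds a.s. at every vertex.

Give the vertices i.i.d. uniform labels, and call those with label at most $1/n$ *centers*. Assign each vertex to its nearest center, breaking ties by the smallest label. The resulting cells are connected. Let $C_n$ be the cell of $o$. We apply three transports.

* Each vertex sends unit mass to its center. The expected mass received is $1$, so all cells are a.s. finite.
* Each vertex in a cell of size at most $m$ sends unit mass to its center. This gives $\mathbb P(|C_n|\le m)\le m/n$.
* In each cell where $\mathrm{Br}$ has density at most $\delta$, each vertex of $\mathrm{Br}$ spreads unit mass evenly over the cell. This gives $\mathbb P(o\in\mathrm{Br},\ |C_n\cap\mathrm{Br}|\le\delta|C_n|)\le\delta$.

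Thus $|C_n|\to\infty$ in probability. On the event $\{\beta(G)=0\}$, the density of $\mathrm{Br}$ in $C_n$ therefore tends to $0$ in probability. Letting $n\to\infty$ and then $\delta\to0$ gives $\mathbb P(o\in\mathrm{Br},\ \beta(G)=0)=0$.

Hence, almost surely, either $\beta(G)>0$ or $\mathrm{Br}=\varnothing$. In the first case part (a) applies. In the second case $G$ is $\mathbb Z$ or a half-line. The half-line has probability zero, as one sees by sending unit mass from every vertex to its endpoint. ∎

## References

[AL] D. Aldous and R. Lyons, Processes on unimodular random networks, *Electron. J. Probab.* 12 (2007), 1454–1508.

[CTT] G. Chen, R. Tao and T. Tao, Water transport on 3-spiders: unbounded lengths of shortest optimal strategies, arXiv:2610.31499.

[G+] J. P. Gollin, K. Hendrey, H. Huang, T. Huynh, B. Mohar, S. Oum, N. Yang, W.-H. Yu and X. Zhu, Sharing tea on a graph, arXiv:2405.15353.

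[H] O. Häggström, A pairwise averaging procedure with application to consensus formation in the Deffuant model, *Acta Appl. Math.* 119 (2012), 185–201.

[HH] O. Häggström and T. Hirscher, Water transport on infinite graphs, *Random Structures Algorithms* 54 (2019), 515–527; arXiv:1803.05907.

[HT] J. M. Hendrickx and J. N. Tsitsiklis, Convergence of type-symmetric and cut-balanced consensus seeking systems, *IEEE Trans. Automat. Control* 58 (2013), 214–218.

[TY] T. Tao and B. Yang, A uniform bound on optimal strategy length in water transport problem, arXiv:2609.30932.

[V] T. Vilkas, Water transport on finite graphs, arXiv:2501.16911.
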